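\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Affine Toda systems without boundary and energy conditions]{Affine Toda systems without boundary and energy conditions: A sharp mass inequality and the set of local masses}
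\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Wei, Yang and Zhang proved that the local mass of a blow-up sequence for the singular $\mathbf{B}_2^{(1)}$ Toda system lies in an affine Weyl orbit $\Gamma(\mu)$ up to an integer vector, provided the energy and the boundary oscillation are bounded. We remove both hypotheses and treat every affine Lie algebra. For an arbitrary solution on a simply connected domain, the distance from the mass vector to $\Gamma(\mu)+\mathbb N_0^I$ is at most a constant times the square of the boundary length. The constant does not depend on the solution, and for each single component we find an explicit optimal inequality. It follows that the integer part of a local mass is nonnegative, and we show that every nonzero point of $\Gamma(\mu)+\mathbb N_0^I$ is the local mass of a blow-up sequence. Finally, the integer part vanishes whenever the energy and the oscillation are at most a small power of the ratio of the radii of the neck.
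\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

This article is concerned with the quantization of mass for the affine Toda system
\begin{equation}\label{toda}
\Delta u_i+4\sum_{j\in I}a_{ij}e^{u_j}=4\pi\gamma_i\delta_0,\qquad i\in I,
\end{equation}
in a domain of $\mathbb R^2=\mathbb C$. Here $A=(a_{ij})$ is an indecomposable generalized Cartan matrix of affine type, twisted or not, and $\mu_i:=1+\gamma_i>0$. Let $n_i$ be the coprime positive integers with $\sum_in_ia_{ij}=0$. We assume throughout that $\sum_in_i\gamma_i\in\mathbb Z$. The function $\sum_in_i(u_i-2\gamma_i\log|z|)$ is harmonic, and it is customary to require that
\begin{equation}\label{constraint}
\sum_{i\in I}n_i\,(u_i-2\gamma_i\log|z|)\quad\text{is constant}.
\end{equation}
We impose \eqref{constraint} only where we say so. The simplest example is the sinh-Gordon equation. The example
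\begin{equation}\label{B2}
A=\begin{pmatrix}2&0&-2\\0&2&-2\\-1&-1&2\end{pmatrix},\qquad \gamma_1+\gamma_2+2\gamma_3=0,
\end{equation}
is the $\mathbf B_2^{(1)}$ system, which arises from minimal surfaces in $\mathbb S^4$. It is the subject of Cui-Wei-Yang-Zhang \cite{CWYZ}, whose unknowns are $u_i+\log8$ and whose masses are four times ours.

Write $\sigma_i(\Omega)=\frac1\pi\int_\Omega e^{u_i}$ for the mass of a set $\Omega$. The local mass $\sigma$ of a sequence $u^k$ of solutions in $B_1$ is given by
\begin{equation}\label{local}
\sigma_i=\lim_{r\to0}\lim_{k\to\infty}\frac1\pi\int_{B_r}e^{u_i^k}.
\end{equation}
It is usually studied under the following conditions:
\begin{equation}\label{cond}
\begin{cases}
(i)&0\text{ is the only blow-up point of }u^k\text{ in }B_1,\\
(ii)&\osc_{\partial B_1}u_i^k\le C,\quad i\in I,\\
(iii)&\int_{B_1}e^{u_i^k}\le C,\quad i\in I.
\end{cases}
\end{equation}
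Let $\Gamma(\mu)\subset\mathbb R^I$ be the orbit of $0$ under the group generated by the reflections
\[
\mathfrak R_i\sigma=\sigma+\big(\mu_i-(A\sigma)_i\big)\mathbf e_i,\qquad i\in I.
\]
The main theorem of \cite{CWYZ} states that for \eqref{B2}, under \eqref{cond} and \eqref{constraint} with constants bounded above,
\begin{equation}\label{old}
\sigma\in\Gamma(\mu)+\mathbb Z^I.
\end{equation}
It followed the work of Jost-Wang-Ye-Zhou \cite{JWYZ} and Liu-Wang \cite{LW} on the sinh-Gordon and $\mathbf B_2^{(1)}$ equations without source, and that of Lin-Yang-Zhong \cite{LYZ} on the finite types $\mathbf A_n,\mathbf B_n,\mathbf C_n,\mathbf G_2$. Cui-Nie-Yang \cite{CNY} obtained \eqref{old} for the affine types $\mathbf A$ and $\mathbf C^t$. For all finite types, Nie \cite{Nie1,Nie2} recently showed that the local masses under \eqref{cond} are exactly the nonzero points of the Weyl orbit. (A preprint of his on affine Weyl groups is listed in the bibliography of \cite{Nie3}; we have not seen it.)

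The results of \cite{CWYZ,CNY,Nie2} require both (ii) and (iii). For the Liouville equation, on the other hand, Li-Shafrir \cite{LS} and Tarantello \cite{Ta} proved without (ii) that $\sigma\in\{0,1+\gamma\}+\mathbb N_0$ when $\gamma\ge0$, and the examples in \cite{Ch,Ta} show that the integer part does occur. We shall prove the corresponding statement for all affine systems. It will follow from an inequality for a single solution, in which none of (i), (ii), (iii) appears.

To state it, let $\g$ be the affine Kac-Moody algebra with simple roots $\alpha_i$ and coroots $h_j$, where $\alpha_i(h_j)=a_{ij}$. For $\beta=\sum\beta_j\alpha_j$ and $\lambda\in\mathbb R^I$ put $\beta(\lambda)=\sum\beta_j\lambda_j$. As $\alpha$ runs through the real roots, $\alpha(\mu)$ takes finitely many values modulo $1$. So we may define
\[
\kappa=\min\big\{|\alpha(\mu)-k|:\ \alpha\text{ a real root},\ k\in\mathbb Z,\ \alpha(\mu)\ne k\big\}\in(0,1].
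\]
For \eqref{B2} these values are $\pm\gamma_1$, $\pm\gamma_2$ and $\frac12(\pm\gamma_1\pm\gamma_2)$. We set
\[
\Sigma=\Gamma(\mu)+\mathbb N_0^I,\qquad \Sigma_i=\{\sigma_i:\sigma\in\Sigma\},\qquad \Phi(\ell)=\tfrac12\Big(\kappa-\sqrt{\kappa^2-4\ell^2}\Big).
\]
In the first theorem we also allow any finite number of quantized sources:
\begin{equation}\label{toda2}
\Delta u_i+4\sum_{j\in I}a_{ij}e^{u_j}=4\pi\gamma_i\delta_0+4\pi\sum_{p\in\Omega\setminus\{0\}}k_{p,i}\delta_p,\qquad k_{p,i}\in\mathbb N_0.
\end{equation}

\begin{theorem}\label{T1}
Let $\Omega\ni0$ be a smooth bounded simply connected domain, and let $u$ solve \eqref{toda2} near $\overline\Omega$. Put $\ell_i=\frac1{2\pi}\int_{\partial\Omega}e^{u_i/2}|dz|$.
\begin{enumerate}[(a)]
\item For every $i$ with $\ell_i<\kappa/2$,
\[
\dist\big(\sigma_i(\Omega),\Sigma_i\big)\le\Phi(\ell_i).
\]
\item With a constant $C$ depending only on $A$ and $\mu$,
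\[
\dist\big(\sigma(\Omega),\Sigma\big)\le C\max_{i\in I}\ell_i^2.
\]
\item The function $\Phi$ is optimal for every $A$ and $\mu$, in the following sense. There is an index $i$ such that, for every small $\ell>0$, some sequence of solutions of \eqref{toda2} with $\Omega=B_1$ satisfies $\ell_i\to\ell$ and $\dist(\sigma_i(B_1),\Sigma_i)\to\Phi(\ell)$.
\end{enumerate}
\end{theorem}

Our second result determines all local masses when (ii) is dropped.

\begin{theorem}\label{T2}
Every solution of \eqref{toda} in $B_{2r}$ satisfies
\begin{equation}\label{annulus}
\dist\big(\sigma(B_r),\Sigma\big)\le C\sum_{i\in I}\sigma_i(B_{2r}\setminus B_r),\qquad C=C(A,\mu).
\end{equation}
In particular the local mass \eqref{local} of any sequence belongs to $\Sigma$ whenever it exists and is finite. Conversely, every point of $\Sigma\setminus\{0\}$ is the local mass of a sequence of solutions of \eqref{toda} satisfying \eqref{constraint}, (i) and (iii).
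\end{theorem}

In the normalization of \cite{CWYZ} this reads as follows.

\begin{corollary}
For the $\mathbf B_2^{(1)}$ system, the formula $\sigma_i=\hat\sigma_i+4m_i$ of \cite[Theorem 1.1]{CWYZ} holds without the oscillation condition, and with $m_i\ge0$. Every nonzero vector of this form is attained by a blow-up sequence with $u_1^k+u_2^k+2u_3^k=C_k\to-\infty$.
\end{corollary}

Constants $C_k$ bounded above are admitted in \cite[Remark 1]{CWYZ}. Our third result says that the integer part can appear only if the energy or the oscillation is large compared with the neck.

\begin{theorem}\label{T3}
There are constants $C_0$ and $C$, depending only on $A$ and $\mu$, with the following property. Let $K\ge2$ and $R\ge K^{C_0}$. Suppose that $u$ satisfies \eqref{toda} and \eqref{constraint} near $\overline B_R$, and that for all $i\in I$,
\[
\sigma_i(B_R)\le K,\qquad \osc_{\partial B_R}u_i\le K,\qquad |z|^2e^{u_i}\le R^{-1}\ \text{ for }R^{-1}\le|z|\le R.
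\]
Then $\dist(\sigma(B_1),\Gamma(\mu))\le C/R$.
\end{theorem}

\begin{rmk}
The set $\Sigma$ is discrete, whereas the set in \eqref{old} need not be when the $\gamma_i$ are irrational. In Theorem \ref{T1}(a) nothing is assumed about the other components. With $d$ denoting the distance, that inequality gives $\ell_i^2\ge d(\kappa-d)$. This should be compared with Bol's inequality $\ell^2\ge\sigma(1-\sigma)$ for the Liouville equation \cite{Bol}.
\end{rmk}

\begin{rmk}
For fixed $K$, Theorem \ref{T3} removes the integer part from \eqref{old}. For large $K$, a power relation between $R$ and $K$ is necessary. Both points are explained in Section \ref{S7}. We do not know whether the mass bound in Theorem \ref{T3} can be dropped altogether when the oscillation stays bounded. Our method does not cover general smooth coefficients in front of $e^{u_j}$.
\end{rmk}

We use no selection process or bubble tree. Following Leznov-Saveliev \cite{LeS}, we describe a solution by holomorphic curves in highest weight modules; for singular systems of finite type see \cite{KLNW}. The main step is to average a degree operator along $\partial\Omega$ and over the monodromy. The ground states of the average are exact eigenvectors of the monodromy, and they turn the mass into a winding number. The semigroup generated by the average deforms the solution so as to shorten its boundary. Wirtinger's inequality, used as in Hurwitz's proof of the isoperimetric inequality, bounds the change of mass along this deformation. We also use the quadratic relations of Peterson-Kac \cite{PK}, and the reproduction procedure and descent argument which Mukhin-Varchenko \cite{MV1,MV2,MV3} developed for tuples of polynomials.

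The article is organized as follows. Section \ref{S2} introduces the holomorphic curves, and Section \ref{S3} relates their vanishing orders to $\Gamma(\mu)$. The averaged operator is studied in Section \ref{S4}, and the examples are prepared in Section \ref{S5}. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S6}, and Theorem \ref{T3} in Section \ref{S7}. Section \ref{S8} contains the operator estimates.

A solution is always continuous after subtraction of its logarithmic singularities; by \cite{BM} this is automatic if the $e^{u_i}$ are locally integrable. Inner products are linear in the first variable, and $\mathbb N_0=\{0,1,\dots\}$. Unless stated otherwise, $C$ depends only on $A$, $\mu$ and the module under consideration.

\section{Holomorphic curves and the mass formula}\label{S2}

In this section we pass between solutions and holomorphic curves in Hilbert spaces. Let $E_i,F_i,h_i$ be the Chevalley generators of $\g$, let $\g'$ be the subalgebra they generate, and let $W$ be the Weyl group. We write $\Lambda_i$ for the fundamental weights, $\rho=\sum\Lambda_i$, $\delta=\sum n_i\alpha_i$, and $(\cdot|\cdot)$ for the invariant form. For dominant integral $\Lambda$, let $L(\Lambda)$ be the irreducible highest weight module. We use the following facts from \cite{Kac}.
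\begin{enumerate}[(K1)]
\item The imaginary roots are the nonzero integer multiples of $\delta$. The positive real roots form finitely many progressions $\alpha+6j\delta$, $j\in\mathbb N_0$. On the real span of the roots, the form is positive semidefinite with kernel $\mathbb R\delta$ (Chapters 4--6).
\item $L(\Lambda)$ has an inner product for which $E_i^*=F_i$ and the weight spaces are orthogonal. The invariant form gives a Hermitian seminorm $|\cdot|$ on $\g'$ with the same properties for the adjoint action. It vanishes only on the center (Theorem 11.7).
\item The Casimir operator acts on $L(\Lambda)$ as $(\Lambda+2\rho|\Lambda)$ (Corollary 2.6).
\item A weight $\lambda$ of $L(\Lambda)$ with $(\lambda|\lambda)=(\Lambda|\Lambda)$ belongs to $W\Lambda$ (Proposition 11.4).
\end{enumerate}

Let $\cH(\Lambda)$ be the Hilbert completion of $L(\Lambda)$ and $v_\Lambda$ a unit highest weight vector. We abbreviate $\cH_i=\cH(\Lambda_i)$ and $v_i=v_{\Lambda_i}$. We regard $\cH(\Lambda+\Lambda')$ as the closed submodule of $\cH(\Lambda)\otimes\cH(\Lambda')$ generated by $v_\Lambda\otimes v_{\Lambda'}$. Put $x\wedge y=(x\otimes y-y\otimes x)/\sqrt2$. Since $v_i\wedge F_iv_i$ is a unit highest weight vector, there is a $\g'$-equivariant isometry
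\[
\iota_i:\cH\Big(\sum_{j\ne i}|a_{ij}|\Lambda_j\Big)\to\cH_i\otimes\cH_i,\qquad \iota_i\Big(\bigotimes_{j\ne i}v_j^{\otimes|a_{ij}|}\Big)=v_i\wedge F_iv_i.
\]
Let $D_j$ act as $\beta_j$ on the space of weight $\Lambda-\beta$, and set
\[
N=\sum_jD_j,\qquad D_\mu=\sum_j\mu_jD_j,\qquad T=e^{2\pi\ii D_\mu}.
\]
Let $\cE$ be the space of vectors with $\|R^Nx\|<\infty$ for all $R>1$. Let $\tilde\g$ be the space of series $\sum_{k\in\mathbb Z}Y_k$, with $Y_k\in\g'$ of height $k$, such that $\sum R^{|k|}|Y_k|<\infty$ for all $R>1$. The next lemma is proved in Section \ref{S8}.

\begin{lemma}\label{L21}
\begin{enumerate}[(a)]
\item We have $N\le C(1+D_j)$ for each $j$. Every $Y\in\tilde\g$ acts on $\cE$, and $\|Yx\|\le C_Y\|(1+N)^{1/2}x\|$.
\item Let $X(s)$ be a linear combination of the $E_j,F_j,h_j$ with integrable coefficients. Then $\dot U=UX$, $U(0)=1$, has a unique solution in invertible operators on $\cE$. It obeys bounds depending only on the $L^1$ norm of the coefficients, and tends to $1$ when this norm tends to $0$. It respects tensor products and commutes with the $\iota_i$. Conjugation by $U$ preserves $\tilde\g$ and $D_j+\tilde\g$, and acts on them independently of $\Lambda$. If $X^*=-X$, then $U$ is unitary and this conjugation preserves $|\cdot|$.
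\item Let $D=\sum t_jD_j+Y$, where the $t_j\ge0$ are not all zero and $Y=Y^*\in\tilde\g$. Then $D$ is essentially self-adjoint on $L(\Lambda)$, bounded below, and has compact resolvent. The operator $e^{-D}$ respects tensor products, and $e^{-D}\iota_i=e^{-t_i}\iota_ie^{-D}$.
\end{enumerate}
\end{lemma}

We call the operators in (b) \emph{transports}. An example is $\dot s_i=\exp\frac\pi2(F_i-E_i)$. It permutes the weight spaces according to $s_i$, sends $v_i$ to $F_iv_i$, and fixes $v_j$ for $j\ne i$. For $w\in W$ we denote by $\dot w$ the product of the $\dot s_i$ along a reduced word.

\begin{definition}
Let $\cO\ni0$ be a simply connected domain. A \emph{Toda curve} is a family of nowhere vanishing holomorphic maps $V_i$, $i\in I$, from the universal cover of $\cO\setminus\{0\}$ to $\cH_i$, with the following properties. Each $V_i$ has a nonzero limit at $0$ and is changed into $TV_i$ by a positive turn around $0$. Moreover
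\begin{equation}\label{plucker}
V_i\wedge V_i'=z^{\gamma_i}\varphi_i\;\iota_i\Big(\bigotimes_{j\ne i}V_j^{\otimes|a_{ij}|}\Big),
\end{equation}
where $\varphi_i$ is holomorphic in $\cO$ and $\varphi_i(0)\ne0$.
\end{definition}

Given a Toda curve, define
\begin{equation}\label{uV}
u_i=\log|z^{\gamma_i}\varphi_i|^2-\sum_ja_{ij}\log\|V_j\|^2.
\end{equation}
By \eqref{plucker}, $\partial\bar\partial\log\|V_i\|^2=\|V_i\wedge V_i'\|^2/\|V_i\|^4=e^{u_i}$. Hence $u$ solves the Toda system, with quantized sources at the zeros of the $\varphi_i$, and $e^{u_i/2}|dz|$ is the Fubini-Study length element of $V_i$. By Stokes' theorem,
\begin{equation}\label{mass}
\sigma_i(\Omega)=\frac1{2\pi}\int_{\partial\Omega}\frac{\im\ip{dV_i}{V_i}}{\|V_i\|^2},\qquad \ell_i=\frac1{2\pi}\int_{\partial\Omega}\frac{\|V_i\wedge dV_i\|}{\|V_i\|^2}.
\end{equation}
Both integrals are unchanged when $V_i$ is multiplied by a positive function. Lemma \ref{L21}(c) gives at once the following way of deforming solutions.

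\begin{lemma}\label{L23}
Let $D$ be as in Lemma \ref{L21}(c) and commute with $T$. If $(V_i)$ is a Toda curve, then so is $(e^{-D}V_i)$, with $\varphi_i$ replaced by $e^{-t_i}\varphi_i$.
\end{lemma}

\begin{proposition}\label{P24}
Every solution of \eqref{toda2} near $\overline\Omega$ has the form \eqref{uV} for a Toda curve such that
\begin{equation}\label{order}
\big\||z|^{-D_\mu}V_j(z)\big\|\quad\text{is bounded near }0.
\end{equation}
Moreover $V_j=\|V_j\|\,Uv_j$, where $U(z)$ is a unitary transport which is changed into $TUT^{-1}$ by a turn around $0$, and
\begin{equation}\label{conn}
U^{-1}dU=\sum_j\Big(q_jF_j\,dz-\bar q_jE_j\,d\bar z+\tfrac12(\partial P_j\,dz-\bar\partial P_j\,d\bar z)\,h_j\Big),
\end{equation}
with $P_j=\log\|V_j\|^2$ and $|q_j|^2=e^{u_j}$.
\end{proposition}

\begin{proof}
Take a small simply connected neighborhood $\cO$ of $\overline\Omega$, and put $P_j(z)=\frac2\pi\int_\cO\log|z-\zeta|\,e^{u_j(\zeta)}$. Then $\partial\bar\partial P_j=e^{u_j}$. Since $e^{u_j}=O(|z|^{2\gamma_j})$, the function $P_j$ is continuous and $|\nabla P_j|=O(|z|^{a-1})$ for some $a>0$. The equation gives $u_i+\sum_ja_{ij}P_j=\log|z^{\gamma_i}\varphi_i|^2$, with $\varphi_i$ holomorphic and $\varphi_i(0)\neq0$. Put
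\[
q_i=z^{\gamma_i}\varphi_i\exp\Big(-\tfrac12\sum_ja_{ij}P_j\Big).
\]
The connection on the right of \eqref{conn} is skew-Hermitian. It is flat, because $\partial\bar\partial P_j=|q_j|^2$ and $\bar\partial q_i=-\frac12q_i\sum_ja_{ij}\bar\partial P_j$. Its coefficients are integrable along rays from $0$, and their $L^1$ norms on small circles tend to zero. So the transport $U(z)$ from $0$ to $z$ is well defined on the universal cover. A turn around $0$ multiplies $q_j$ by $e^{2\pi\ii\mu_j}$, and therefore conjugates $U$ by $T$.

For $V_j=e^{P_j/2}Uv_j$ we find $\bar\partial V_j=0$ and $V_j'=e^{P_j/2}U(\partial P_j\,v_j+q_jF_jv_j)$. This gives \eqref{plucker} and \eqref{uV}. Finally, let $r=|z|$. Conjugation by $r^{-D_\mu}$ replaces $q_j,\bar q_j$ by $r^{-\mu_j}q_j,\ r^{\mu_j}\bar q_j$. The new coefficients are bounded in $L^1$ on the segment $[0,z]$, uniformly for small $z$. Thus \eqref{order} follows from Lemma \ref{L21}(b).
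\end{proof}

\section{The structure of $\Gamma(\mu)$ and invariant flags}\label{S3}

In this section we identify the points of $\Gamma(\mu)$ with exponents at the origin. For $w\in W$ put $\sigma_j^w=(\Lambda_j-w\Lambda_j)(\mu)$. Since $\alpha_i-\sum_ja_{ij}\Lambda_j$ is fixed by $W$,
\begin{equation}\label{orbit}
\mu_i-(A\sigma^w)_i=(w\alpha_i)(\mu),\qquad \sigma^{ws_i}=\mathfrak R_i\sigma^w.
\end{equation}
Hence $\Gamma(\mu)=\{\sigma^w:w\in W\}$. The coordinates of a point of $\Sigma$ are combinations of $1$ and the $\mu_j$ with coefficients in $\mathbb N_0$. In particular $\Sigma$ and $\Sigma_i$ have only finitely many points in each bounded set.

\begin{definition}
Let $\emptyset\ne J\subseteq I$ and $\Lambda_J=\sum_{j\in J}\Lambda_j$. Nonzero vectors $\xi_j\in\cH_j$, $j\in J$, form a \emph{$J$-flag} if $\xi=\bigotimes_{j\in J}\xi_j$ lies in $\cH(\Lambda_J)$ and $\xi\otimes\xi$ lies in $\cH(2\Lambda_J)$. The flag is \emph{invariant} if every $\xi_j$ is an eigenvector of $T$.
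\end{definition}

Let $(x_a),(x^a)$ be dual bases of $\g$ adapted to the root decomposition. By (K3),
\begin{equation}\label{quad}
\sum_ax_a\otimes x^a=(\Lambda|\Lambda)\quad\text{on }L(2\Lambda)\subset L(\Lambda)\otimes L(\Lambda).
\end{equation}
The use of \eqref{quad} in the next two proofs follows \cite{PK}.

\begin{lemma}\label{L32}
Let $V$ be a Toda curve satisfying \eqref{order}, let $(\xi_j)$ be an invariant $J$-flag, and put $\tau_j=\ip{V_j}{\xi_j}$. Then there is $w\in W$ such that $z^{-\sigma_j^w}\tau_j$ is holomorphic in $\cO$ for all $j\in J$. Consequently, if the $\tau_j$ do not vanish on $\partial\Omega$, the numbers
\begin{equation}\label{wind}
d_j=\frac1{2\pi}\int_{\partial\Omega}d\arg\tau_j,\qquad j\in J,
\end{equation}
are the $J$-coordinates of a point of $\Sigma$.
\end{lemma}

\begin{proof}
Order the elements $\beta\in\sum\mathbb N_0\alpha_i$ by the value of $\beta(\mu)$, breaking ties lexicographically. This is a well-ordering compatible with addition. Let $\beta^j$ be the least $\beta$ for which $\xi_j$ has a nonzero component of weight $\Lambda_j-\beta$. The leading component $x$ of $\xi$ then has weight $\lambda=\sum_J(\Lambda_j-\beta^j)$. The leading component of $\xi\otimes\xi$ is $x\otimes x$, so this vector lies in $L(2\Lambda_J)$. Apply \eqref{quad} to it and take the inner product with $x\otimes x$. Only the Cartan subalgebra contributes, and we get $(\lambda|\lambda)=(\Lambda_J|\Lambda_J)$.

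By (K4), $\lambda=w\Lambda_J$ for some $w$. The weights $w^{-1}(\Lambda_j-\beta^j)\le\Lambda_j$ add up to $\Lambda_J$, so each equals $\Lambda_j$. Thus $\beta^j(\mu)=\sigma_j^w$, and the eigenvalue of $\xi_j$ is $e^{2\pi\ii\sigma_j^w}$. It follows that $z^{-\sigma_j^w}\tau_j$ is single valued. It is bounded near $0$ by \eqref{order}, since $\||z|^{D_\mu}\xi_j\|\le|z|^{\sigma_j^w}\|\xi_j\|$ for $|z|\le1$. The last assertion is the argument principle.
\end{proof}

To any family of functions $\tau=(\tau_j)_{j\in I}$ we attach
\begin{equation}\label{f}
f_i=z^{\gamma_i}\varphi_i\prod_{j}\tau_j^{-a_{ij}}.
\end{equation}
Suppose that $\tau_j=\ip{V_j}{\xi_j}$, and that $\tilde\xi_i\in\cH_i$ satisfies
\begin{equation}\label{wedge}
\xi_i\wedge\tilde\xi_i=\iota_i\Big(\bigotimes_{j\ne i}\xi_j^{\otimes|a_{ij}|}\Big).
\end{equation}
Taking the inner product of \eqref{plucker} with \eqref{wedge}, we obtain
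\begin{equation}\label{wronsk}
\Big(\ip{V_i}{\tilde\xi_i}\big/\tau_i\Big)'=f_i.
\end{equation}

\begin{lemma}\label{L33}
Let $(\xi_j)$ be an invariant $I$-flag and $i\in I$. Then \eqref{wedge} holds for some eigenvector $\tilde\xi_i\in\cH_i$ of $T$. For every $c\in\mathbb C$, replacing $\xi_i$ by $\tilde\xi_i+c\xi_i$ gives an $I$-flag.
\end{lemma}

\begin{proof}
We work first in the direct products of the weight spaces. Let $w$ be as in the previous proof. A multiple $x$ of $\dot w^{-1}\xi$ has top component $v_\rho$. Let $x_\beta$, of weight $\rho-\beta$, be a nonzero component of $x-v_\rho$ with $\beta$ of least height. Apply \eqref{quad} to $x\otimes x$ and take the component in $L(\rho)_{\rho-\beta}\otimes v_\rho$. This gives $(\rho|\beta)x_\beta\in\g_{-\beta}v_\rho$. As $(\rho|\beta)>0$, we have $x_\beta=Yv_\rho$ with $Y\in\g_{-\beta}$. Applying $e^{-Y}$ removes $x_\beta$ and otherwise changes only components of greater height. We repeat this step. The resulting infinite product converges in each weight. We obtain an operator $g$ which respects tensor products, commutes with $\iota_i$, and satisfies $\xi\in\mathbb C\,gv_\rho$. Hence $\xi_j\in\mathbb C\,gv_j$ for all $j$.

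A multiple $\tilde\xi_i$ of $gF_iv_i$ now satisfies \eqref{wedge}. The right side of \eqref{wedge} has finite norm. Contracting with a weight vector not orthogonal to $\xi_i$, we see that $\tilde\xi_i\in\cH_i$. Up to scalars, the new families are $(g\,e^{c'E_i}\dot s_iv_j)_{j\in I}$ with $c'\in\mathbb C$, so they are flags. Finally, the right side of \eqref{wedge} is an eigenvector of $T$. So $T$ preserves the plane spanned by $\xi_i$ and $\tilde\xi_i$, and the choice $\tilde\xi_i\perp\xi_i$ gives an eigenvector.
\end{proof}

\section{Some technical lemmas}\label{S4}

In this section we show that a short boundary curve is close to an invariant flag. Let $u$ be as in Theorem \ref{T1}, and let $U,V$ be given by Proposition \ref{P24}. Parametrize $\partial\Omega$ positively with period $2\pi$ and lift it to the universal cover. Along this curve $U(s+2\pi)=TU(s)T^{-1}$ and
\[
\dot U=UX,\qquad X=\sum_j\big(c_jF_j-\bar c_jE_j+\ii r_jh_j\big),\qquad r_j\in\mathbb R,\qquad \frac1{2\pi}\int_0^{2\pi}|c_j|\,ds=\ell_j.
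\]
Fix $\emptyset\ne J\subseteq I$. Put $\ell_J=\max_{j\in J}\ell_j$, $D_J=\sum_{j\in J}D_j$ and $D(s)=U(s)D_JU(s)^{-1}\in D_J+\tilde\g$. Then
\begin{equation}\label{Ddot}
D(s+2\pi)=TD(s)T^{-1},\qquad \dot D=-U\sum_{j\in J}(c_jF_j+\bar c_jE_j)\,U^{-1}.
\end{equation}
The map $\Ad T$ multiplies $\g_{-\alpha}$ by $e^{2\pi\ii\alpha(\mu)}$. Since $\delta(\mu)\in\mathbb Z$, it has finitely many eigenvalues. The projection $\Pi$ onto its fixed space is therefore a polynomial in $\Ad T$, which depends only on $A$ and $\mu$. Define
\begin{equation}\label{Dbar}
\bar D=\Pi\Big(\frac1{2\pi}\int_s^{s+2\pi}D(s')\,ds'\Big)=\lim_{k\to\infty}\frac1{2\pi k}\int_0^{2\pi k}D(s')\,ds'.
\end{equation}
This element of $D_J+\tilde\g$ is independent of $s$, symmetric and nonnegative, and it commutes with $T$.

\begin{lemma}\label{L41}
If $\ell_J\le1$, then $\|\bar DU(s)x\|\le C(\|D_Jx\|+\ell_J\|x\|)$ for all $s$ and all $x\in\cE$.
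\end{lemma}

\begin{proof}
The vector $y(s')=U(s')^{-1}U(s)x$ satisfies $\dot y=-Xy$. Since $X$ is skew, Lemma \ref{L21}(a) gives
\[
\Big|\frac d{ds'}\|D_Jy\|\Big|\le\|[D_J,X]y\|\le C\sum_{j\in J}|c_j|\,\big(\|x\|+\|D_Jy\|\big).
\]
By Gronwall's lemma, $\|D(s')U(s)x\|=\|D_Jy\|\le C(\|D_Jx\|+\ell_J\|x\|)$ as long as $s'$ is within a bounded number of periods of $s$. By \eqref{Ddot} and the first formula in \eqref{Dbar}, $\bar D$ is a fixed linear combination of the means of $D(s')$ over such periods.
\end{proof}

\begin{lemma}\label{L42}
There is $\varepsilon_0=\varepsilon_0(A,\mu)>0$ such that, if $\ell_J\le\varepsilon_0$, there is an invariant $J$-flag of unit vectors $\xi_j$ with the following properties. On $\partial\Omega$ the Fubini-Study distance from $V_j$ to $\xi_j$ is at most $C\ell_J$, and the numbers \eqref{wind} satisfy
\[
|\sigma_j(\Omega)-d_j|\le C\ell_J^2,\qquad j\in J.
\]
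\end{lemma}

\begin{proof}
Let $j\in J$. On $\cH_j$ we have $\ip{D_Jx}{x}\ge\|x\|^2-|\ip x{v_j}|^2$. Hence $\ip{D(s)x}x+\ip{D(s)y}y\ge1$ for orthonormal $x,y\in\cE$, and by \eqref{Dbar} the same holds for $\bar D$. So the second eigenvalue of $\bar D$ on $\cH_j$, counted with multiplicity, is at least $\frac12$. On the other hand $\|\bar DU(s)v_j\|\le C\ell_J$ by Lemma \ref{L41}. For small $\varepsilon_0$ the first eigenvalue is therefore simple. Its unit eigenvector $\xi_j$ is an eigenvector of $T$, and the component of $U(s)v_j$ orthogonal to $\xi_j$ has norm at most $2C\ell_J$.

In a tensor product of the spaces $\cH_j$, $j\in J$, an eigenvector of $\bar D$ with eigenvalue below $\frac12$ must be a multiple of the product of the $\xi_j$. By Lemma \ref{L41}, both $\cH(\Lambda_J)$ and $\cH(2\Lambda_J)$ contain such an eigenvector. Thus $(\xi_j)$ is an invariant flag.

On $\partial\Omega$ write $V_j=\tau_j(\xi_j+\eta)$ with $\eta\perp\xi_j$. Then $\|\eta\|\le C\ell_J$ and $\int_{\partial\Omega}\|d\eta\|\le C\ell_J$. By \eqref{mass},
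\[
\sigma_j(\Omega)-d_j=\frac1{2\pi}\int_{\partial\Omega}\frac{\im\ip{d\eta}\eta}{1+\|\eta\|^2}=O(\ell_J^2).\qedhere
\]
\end{proof}

The last lemma is the source of the sharp constant.

\begin{lemma}\label{L43}
Let $J=\{i\}$, $\ell=\ell_i$, and suppose that $x:=2\ell/\kappa<1$. Let $\sigma^t$ and $\ell^t$ be the mass and the boundary length of the $i$-th component of the solution defined by $e^{-t\bar D/2}V$. Then there is $y\in[-x,x]$ such that
\[
\ell-\ell^t=\frac{t\ell}2(1-y)+O(t^2),\qquad |\sigma^t-\sigma^0|\le\Phi'(\ell)\,\frac{t\ell}2(1-y)+O(t^2)
\]
for $0\le t\le t_0$. Here $t_0$ and the implied constants depend only on $A$ and $\mu$.
\end{lemma}

\begin{proof}
Choose the parameter so that $|c_i|\equiv\ell$, and denote means over a period by $\mathbb M$. Normalize the invariant form so that $|E_i|=|F_i|=1$. Then $|h_i|^2=2$, and $\alpha_i(h)=(h|h_i)$ on the Cartan subalgebra.

By \eqref{Ddot}, the component of $D(s)-D_i$ in $\g_{-\alpha}$ has Fourier frequencies in $\alpha(\mu)+\mathbb Z$; this includes $\alpha=0$. The terms of frequency zero add up to $\bar D-D_i$, and every other frequency has modulus at least $\kappa$. Put $Z=U^{-1}\bar DU-D_i\in\tilde\g$. Parseval's identity gives
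\[
\mathbb M|Z|^2=\mathbb M|\bar D-D|^2\le\kappa^{-2}\,\mathbb M|\dot D|^2=2\ell^2/\kappa^2.
\]
Let $bF_i$, $\bar bE_i$ and $Z_0$ be the components of $Z$ in $\g_{-\alpha_i}$, in $\g_{\alpha_i}$ and in the Cartan subalgebra. Then $|Z|^2\ge2|b|^2+\frac12\alpha_i(Z_0)^2$. So $B=\mathbb M|b|$ and $y=\mathbb M\alpha_i(Z_0)$ satisfy $4B^2+y^2\le x^2$. By the Cauchy-Schwarz inequality $2B\sqrt{1-x^2}+xy\le x$, that is,
\begin{equation}\label{key}
2B\le\frac x{\sqrt{1-x^2}}(1-y)=\Phi'(\ell)(1-y).
\end{equation}

The vectors $\psi=Uv_i$ and $\chi=UF_iv_i$ are orthonormal, and
\[
\dot\psi=c_i\chi+\ii r_i\psi,\qquad \ip{\bar D\psi}\chi=b,\qquad \ip{\bar D\chi}\chi-\ip{\bar D\psi}\psi=1-\alpha_i(Z_0).
\]
By Lemma \ref{L41}, $\|\bar D\psi\|+\|\bar D\chi\|\le C$. Since $\bar D\ge0$, the spectral theorem shows that the matrix entries of $S=e^{-t\bar D}$ and of $1-t\bar D$ between these vectors differ by at most $Ct^2$. Now \eqref{mass} gives
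\begin{align*}
\ell^t&=\ell\,\mathbb M\frac{\big(\ip{S\psi}\psi\ip{S\chi}\chi-|\ip{S\chi}\psi|^2\big)^{1/2}}{\ip{S\psi}\psi}=\ell-\frac{t\ell}2(1-y)+O(t^2),\\
|\sigma^t-\sigma^0|&=\Big|\mathbb M\frac{\im\big(c_i\ip{S\chi}\psi\big)}{\ip{S\psi}\psi}\Big|\le t\ell B+O(t^2).
\end{align*}
We conclude by \eqref{key}.
\end{proof}

\section{Toda curves with prescribed zeros}\label{S5}

All our examples come from the following converse to Lemma \ref{L32}.

\begin{proposition}\label{P51}
For each $w\in W$ there is an integer $M\ge1$ with the following property. Let $\varphi_j$ and $Q_j$ be entire functions of the form $1+O(z^M)$ at $0$. Put $\tau_j=z^{\sigma_j^w}Q_j$ and define $f_j$ by \eqref{f}. Suppose that, for each $i$, every zero of $Q_i$ is simple, is not a zero of $\varphi_i$ or of any $Q_j$ with $j\ne i$, and that $f_i$ has no residue there. Then there is a Toda curve on $\cO=\mathbb C$ with these $\varphi_j$, satisfying \eqref{order}, such that $\ip{V_j}{\dot wv_j}=c_j\tau_j$ with constants $c_j\ne0$.
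\end{proposition}

\begin{proof}
\noindent\textbf{Step 1.} Call a transport-valued function $\Psi$ a \emph{frame} for $\tau$ if $\Psi'=\Psi\sum f_jF_j$. The maps $V_j=\tau_j\Psi v_j$ then satisfy \eqref{plucker}. Let $G$ be a local primitive of $f_i$ with $G\neq0$. We make the reproduction step of \cite{MV1,MV2}:
\begin{equation}\label{step}
\tilde\tau_i=G\tau_i,\qquad\tilde\tau_j=\tau_j\quad(j\ne i),\qquad\tilde\Psi=\Psi\,G^{-h_i}e^{-GE_i}.
\end{equation}
Then $\tilde f_j=G^{-a_{ji}}f_j$, and $\tilde\Psi$ is a frame for $\tilde\tau$. For the terms with $j\ne i$ this follows from $[h_i,F_j]=-a_{ji}F_j$ and $[E_i,F_j]=0$. The remaining terms lie in $\mathfrak{sl}_2$, where it follows from
\[
\begin{pmatrix}1&0\\G&1\end{pmatrix}\begin{pmatrix}1/G&-1\\0&G\end{pmatrix}=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}1&0\\-1/G&1\end{pmatrix}.
\]
The step is invertible, and it does not change the maps $V_j$.
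\medskip

\noindent\textbf{Step 2.} We construct $V$ near $0$. Let $w=s_{i_1}\cdots s_{i_r}$ be reduced and $w_k=s_{i_1}\cdots s_{i_k}$. The numbers $\nu_k=(w_{k-1}\alpha_{i_k})(\mu)$ are positive, and we take $M>\max\nu_k$. Starting from $\tau^r=\tau$, we define downwards families of the form
\[
\tau_j^k=z^{\sigma_j^{w_k}}\big(c+O(z^M)\big),
\]
where $c$ denotes various nonzero constants. For $i=i_k$, \eqref{orbit} gives $f_i^k=z^{-\nu_k-1}(c+O(z^M))$. As $M>\nu_k$, termwise integration gives a primitive $G=z^{-\nu_k}(c+O(z^M))$. The step \eqref{step} then produces $\tau^{k-1}$. Note that $-\tau_i^k/\tau_i^{k-1}=-1/G$ is the primitive of $f_i^{k-1}$ which vanishes at $0$.

The functions $\tau_j^0$ and $z^{-\gamma_j}f_j^0$ are holomorphic and nonzero at $0$. Let $\Psi^0$ be the frame for $\tau^0$ given by transport from $0$, and put $V_j=\tau_j^0\Psi^0v_j$. As in Proposition \ref{P24}, this is a Toda curve near $0$ satisfying \eqref{order}.

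We claim that $\ip{V_j}{\dot w_kv_j}=c\,\tau_j^k$ for all $j$ and $k$. This is clear for $k=0$. In passing from $k-1$ to $k$, only $j=i=i_k$ is affected. By \eqref{wronsk}, the quotient $\ip{V_i}{\dot w_kv_i}/\tau_i^{k-1}$ is a primitive of $c\,f_i^{k-1}$. By \eqref{order} it is $O(|z|^{\nu_k})$. This proves the claim.
\medskip

\noindent\textbf{Step 3.} Undoing the steps, we get a frame $\Psi$ for $\tau$ with $V_j=\tau_j\Psi v_j$. It continues along every path which avoids $0$ and the zeros of the $Q_j$. At a zero $p$ of $Q_i$, the function $f_i$ has a double pole without residue, so it has a primitive $G$ with a simple pole. After the step \eqref{step}, all $\tilde\tau_j$ are holomorphic and nonzero at $p$. Hence $\tilde\Psi$ extends across $p$, and every branch of $V_j$ extends across $p$ without vanishing. By the monodromy theorem, $V$ is defined on the universal cover of $\mathbb C\setminus\{0\}$. All the required identities persist by analytic continuation.
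\end{proof}

We shall apply Lemma \ref{L23} to this curve with
\begin{equation}\label{Dw}
D=\dot w\Big(\sum_jt_jD_j\Big)\dot w^{-1},\qquad t_j>0.
\end{equation}
This operator is scalar on each weight space, and so it commutes with $T$.

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}\label{S6}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\max\ell_i\le\varepsilon_0$, part (b) follows from Lemmas \ref{L32} and \ref{L42} with $J=I$. Otherwise it is trivial, because $\mathbb N_0^I\subset\Sigma$.

For (a), fix $0<\varepsilon<\min(\varepsilon_0,\ell_i)$ and a small $t>0$. Apply Lemma \ref{L43} to $u$, then to the solution so obtained, and so on, until the $i$-th length is at most $\varepsilon$. By Lemma \ref{L23}, all these solutions have the same sources. Each step lowers the length by at least $\frac12t\varepsilon(1-2\ell_i/\kappa)-Ct^2$. So the lengths stay below $\ell_i$, and the process ends after $O(1/(t\varepsilon))$ steps. As $\Phi$ is smooth on $[0,\ell_i]$, a step from length $\ell$ to length $\ell^t$ changes the $i$-th mass by at most $\Phi(\ell)-\Phi(\ell^t)+O(t^2)$. Here the constants may also depend on $\ell_i$. By Lemmas \ref{L32} and \ref{L42} with $J=\{i\}$, the final mass is within $C\varepsilon^2$ of $\Sigma_i$. Therefore
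\[
\dist(\sigma_i(\Omega),\Sigma_i)\le\Phi(\ell_i)+O(t/\varepsilon)+C\varepsilon^2.
\]
Let $t\to0$ and then $\varepsilon\to0$.

For (c), choose a positive real root $\alpha=w\alpha_i$ and $k\in\mathbb N_0$ such that $\nu=\alpha(\mu)$ satisfies $\nu-k=\pm\kappa$. With $M$ as in Proposition \ref{P51} and a small $a>0$, put
\[
G=z^\nu\,\frac{z^M-a}{1-az^M}\cdot\frac{1-az^{M+k}}{z^{M+k}-a}.
\]
On $\partial B_1$ we have $|G|=1$, and $zG'/G$ is close to $\pm\kappa$. So $\arg G$ is strictly monotone there, with total change $\pm2\pi\kappa$. The poles of $G$ are simple. Let $Q_i=(1-az^M)(1-z^{M+k}/a)$ if $k>0$, and $Q_i=1$ if $k=0$. Let $\varphi_i=z^{1-\nu}Q_i^2G'/\nu$, and let $Q_j=\varphi_j=1$ for $j\ne i$. Then $\varphi_i$ is a polynomial without zeros on $\partial B_1$, we have $f_i=G'/\nu$, and Proposition \ref{P51} applies. By \eqref{wronsk} and \eqref{order}, $\ip{V_i}{\dot wF_iv_i}$ is a nonzero multiple of $G\tau_i$.

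In \eqref{Dw}, fix $t_i$ and let $t_j\to\infty$ for $j\ne i$. Then, locally uniformly,
\[
\dot w^{-1}e^{-D}V_i\longrightarrow c_i\tau_i\,\big(v_i+c\,e^{-t_i}G\,F_iv_i\big),\qquad c\ne0.
\]
The number $\varepsilon=|c|e^{-t_i}$ takes all small positive values. By \eqref{mass},
\[
\ell_i\to\ell:=\frac{\kappa\varepsilon}{1+\varepsilon^2},\qquad \sigma_i(B_1)\to d_i\pm\frac{\kappa\varepsilon^2}{1+\varepsilon^2}=d_i\pm\Phi(\ell),
\]
where $d_i\in\Sigma_i$ is the winding number of $\tau_i$. As $d_i$ is an isolated point of $\Sigma_i$, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By the Cauchy-Schwarz inequality, the boundary lengths of $B_s$ satisfy $\ell_i^2\le\frac s2\frac d{ds}\sigma_i(B_s)$. Hence some $s\in(r,2r)$ has $\sum\ell_i^2\le C\sum\sigma_i(B_{2r}\setminus B_r)$. Theorem \ref{T1}(b) on $B_s$ gives \eqref{annulus}. If \eqref{local} exists and is finite, the right side of \eqref{annulus} tends to zero as $k\to\infty$ and then $r\to0$. Since $\Sigma$ is closed, $\sigma\in\Sigma$.

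Conversely, let $\sigma^w+m\ne0$ with $m\in\mathbb N_0^I$, and fix $k\ge2$. Choose distinct points $p_{j,a}\in B_{1/k}\setminus\{0\}$, for $j\in I$ and $1\le a\le m_j$. Put
\[
\varphi_j=1,\qquad Q_j=e^{H_j}\prod_a(1-z/p_{j,a}),
\]
with polynomials $H_j$. The condition $Q_j=1+O(z^M)$ prescribes a finite jet of $H_j$ at $0$. The vanishing of the residue of $f_i$ at $p_{i,a}$ prescribes $\sum_ja_{ij}H_j'(p_{i,a})$. By Hermite interpolation all these conditions can be met, so Proposition \ref{P51} applies.

Take all $t_j=t$ in \eqref{Dw}. The curve $e^{-D}V$ has $\varphi_j=e^{-t}$, so its solution \eqref{uV} satisfies \eqref{toda} and \eqref{constraint}. As $t\to\infty$, we have $e^{-D}V_j\to c_j\tau_j\,\dot wv_j$ locally uniformly. Hence $u_j\to-\infty$ uniformly for $1/k\le|z|\le1$. By \eqref{mass}, both $\sigma(B_{1/k})$ and $\sigma(B_1)$ tend to $\sigma^w+m$. Choosing $t=t_k$ large, we obtain a sequence with bounded energy and local mass $\sigma^w+m$, which tends to $-\infty$ away from the origin. It blows up at $0$ because its local mass is not zero.
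\end{proof}

\section{Vanishing of the integer part}\label{S7}

In this section we prove Theorem \ref{T3} by a quantitative version of the descent in \cite{MV3}. Choose $b_i>0$ such that $(b_ia_{ij})$ is symmetric. The Pohozaev form
\[
q(d)=\sum_ib_id_i\big(2\mu_i-(Ad)_i\big)
\]
is invariant under all $\mathfrak R_i$. The columns $A_i$ of $A$ span the hyperplane $\{g\in\mathbb C^I:\sum n_ig_i=0\}$. We give this hyperplane the Hermitian norm $|Ax|^2=\sum b_ia_{ij}\bar x_ix_j$. The orthogonal complement of $A_i$ is then $\{g_i=0\}$, so
\begin{equation}\label{refl}
|g-\theta g_iA_i|\le\max(1,|1-2\theta|)\,|g|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
The constants $C$ below do not depend on $C_0$, which is taken large.
\medskip

\noindent\textbf{Step 1.} We show that $q$ is small. Write
\[
u_i=2\gamma_i\log|z|-\sum_ja_{ij}P_j+H_i,\qquad P_j(z)=\frac2\pi\int_{B_1}\log|z-\zeta|\,e^{u_j(\zeta)}.
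\]
Then $H_i$ is the sum of a harmonic function in $B_R$ and of potentials of the densities $e^{u_j}$ on $B_R\setminus B_1$. These potentials have gradient $O(1/R)$ in $B_1$ and are bounded on $\partial B_R$. So the harmonic part has oscillation at most $CK$, and $|\nabla H_i|\le CK/R$ in $B_1$. Integrate $\sum b_i\,z\cdot\nabla e^{u_i}$ over $B_1$, and use the identity
\[
\int_{B_1}\big(e^{u_i}z\cdot\nabla P_j+e^{u_j}z\cdot\nabla P_i\big)=2\pi\sigma_i(B_1)\sigma_j(B_1).
\]
This gives
\[
\pi q(\sigma(B_1))=\sum_ib_i\Big(\int_{\partial B_1}e^{u_i}-\int_{B_1}e^{u_i}z\cdot\nabla H_i\Big)=O(K^2/R).
\]
Let $V$ be the curve of Proposition \ref{P24} near $\overline B_R$. Apply Lemma \ref{L42} with $\Omega=B_1$ and $J=I$. Since $\ell_I\le R^{-1/2}$, we get an invariant flag whose winding vector $d\in\Sigma$ satisfies
\begin{equation}\label{qsmall}
|\sigma(B_1)-d|\le C/R,\qquad|q(d)|\le CK^2/R.
\end{equation}
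It remains to show that $d\in\Gamma(\mu)$.
\medskip

\noindent\textbf{Step 2.} We estimate the functions \eqref{f}. A radial segment in $R^{-1}\le|z|\le R$ has length at most $2R^{-1/2}\log R$ in the metric $e^{u_j/2}|dz|$. Hence $\frac12\|V_j\|\le|\tau_j|\le\|V_j\|$ on this annulus, and $\log|f_i|^2=u_i+O(1)$ there. By Lemma \ref{L32}, $\tau_j$ is a nonnegative power of $z$ times a holomorphic function. This function has at most $d_j\le K+1$ zeros in $\overline B_R$, all in $B_{1/R}$. Therefore
\begin{equation}\label{shape}
f_i=c_iz^{\lambda_i-1}e^{g_i},\qquad\lambda=\mu-Ad,\qquad g=\sum_{n\in\mathbb Z}\hat g(n)z^n,
\end{equation}
with $c_i\ne0$, $\hat g(0)=0$ and $|\hat g(n)|\le CKR^{-|n|}$. For $n<0$ this bound comes from the position of the zeros. For $n>0$ it then follows from the oscillation bound on $\partial B_R$. By \eqref{constraint}, $\prod\varphi_i^{n_i}$ is constant, so $\sum n_ig_i=0$.
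\medskip

\noindent\textbf{Step 3.} We introduce a norm adapted to $d$. Let $S$ be the multiset of the positive numbers among $-\alpha(\lambda)$, where $\alpha$ runs through the positive real roots. Let $N_S(y)$ count its elements in $(0,y]$. Since $d\in\Sigma$, \eqref{orbit} shows that $|x-n|\ge\kappa$ whenever $x\in S$, $n\in\mathbb Z$ and $x\ne n$. Also $\delta(\lambda)=\delta(\mu)>0$. By (K1), $S$ is thus a union of boundedly many finite progressions of step $6\delta(\mu)$, each starting in $(0,6\delta(\mu)]$, and $\max S\le CK$. The counting function of such a progression with $a$ terms is $\min\big(a,y/(6\delta(\mu))\big)+O(1)$. Hence
\[
\#S\le CK,\quad\sum_{x\in S}\frac1x\le C\log K,\quad N_S(y)\le C(1+y),\quad N_S(y+y')\le N_S(y)+N_S(y')+C.
\]
Fix $B=CK$ with $B\ge1+2x/\kappa$ for all $x\in S$, and set
\[
\omega_S(n)=B^{N_S(2|n|)}\exp\Big(4|n|\sum_{x\in S}\frac1x\Big),\qquad\|g\|_S=\sum_n\omega_S(n)|\hat g(n)|.
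\]
Then $1\le\omega_S(n)\le K^{C|n|}$ and $\omega_S(n+n')\le K^C\omega_S(n)\omega_S(n')$. So the norm is submultiplicative up to a factor $K^C$, and Step 2 gives $\|g\|_S\le K^C/R$.
\medskip

\noindent\textbf{Step 4.} Suppose that $\lambda_i=-x<0$ for some $i$, so that $x\in S$. Take $\tilde\xi_i$ from Lemma \ref{L33} and put $G=\ip{V_i}{\tilde\xi_i}/\tau_i$. Then $G'=f_i$ by \eqref{wronsk}. A turn around $0$ multiplies $G$ by a constant, which must be $e^{2\pi\ii\lambda_i}$. So $z^{x}G$ is single valued on $\partial B_1$. If $x$ is an integer, then $\xi_i$ and $\tilde\xi_i$ have the same eigenvalue. In that case we add a multiple of $\xi_i$ to $\tilde\xi_i$, so that $G$ has no constant term. Comparing Fourier coefficients on $\partial B_1$, we get
\[
G=-\frac{c_i}xz^{-x}\big(1+\Theta(e^{g_i}-1)\big).
\]
Here $\Theta$ multiplies the $n$-th coefficient by $\theta_n=x/(x-n)$ if $n\ne x$, and by $\theta_n=0$ if $n=x$. In particular $|\theta_n|\le B$. So $G$ does not vanish on $\partial B_1$, and its winding number is $\lambda_i$.

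Replace $\xi_i$ by $\tilde\xi_i$. The new flag is invariant. Its winding vector is $\tilde d=\mathfrak R_id$, which lies in $\Sigma$ by Lemma \ref{L32}. On $\partial B_1$ its functions \eqref{f} again have the form \eqref{shape}, with
\[
\tilde g=g-\log\big(1+\Theta(e^{g_i}-1)\big)A_i.
\]
We have $\alpha(\tilde\lambda)=(s_i\alpha)(\lambda)$, and $s_i$ permutes the positive real roots other than $\alpha_i$. So the new multiset $\tilde S$ is $S$ with one copy of $x$ removed. For $n\ne x$, the number $|1-2\theta_n|=|x+n|/|x-n|$ is at most $B$, and it is at most $1+4|n|/x$ if $x>2|n|$. Thus $\max(1,|1-2\theta_n|)\le\omega_S(n)/\omega_{\tilde S}(n)$ for all $n$. We apply \eqref{refl} to the linear part $g-(\Theta g_i)A_i$ of $\tilde g$, and submultiplicativity to the remainder. This gives
\[
\|\tilde g\|_{\tilde S}\le\|g\|_S+K^C\|g\|_S^2,\qquad\text{provided }\|g\|_S\le K^{-C}.
\]

The bounds on $S$ and $\omega_S$ in Step 3 remain valid for $\tilde S$ with the same constants, so we may repeat this step. There are at most $\#S\le CK$ repetitions. For large $C_0$ the norm stays below twice its initial bound $K^C/R$. We end with a point $d^*\in\Sigma$ in the orbit of $d$ such that $\mu-Ad^*\ge0$. By \eqref{qsmall},
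\[
\sum_ib_i\mu_id_i^*\le q(d^*)=q(d)\le CK^2/R.
\]
Since $\Sigma\subset[0,\infty)^I$ and $0$ is isolated in $\Sigma$, this forces $d^*=0$. Hence $d\in\Gamma(\mu)$.
\end{proof}

\begin{rmk}
Under \eqref{constraint} and \eqref{cond} it follows that $\sigma\in\Gamma(\mu)$. Indeed, rescale $u^k$ by radii tending to zero so slowly that the mass of $B_1$ tends to $\sigma$ and the mass of every fixed annulus tends to $0$. Fix $t>0$. By Green's formula, (ii) and (iii), on $t/3<|z|<3t$ each rescaled component is the sum of three terms: a constant $c_k$, a function bounded independently of $t$ for large $k$, and a potential of the masses in $t/4<|z|<4t$. Jensen's inequality gives $c_k\to-\infty$. The inequality of \cite{BM} then shows that the densities tend to $0$ in $L^2(t/3<|z|<3t)$. So the potential tends to $0$ uniformly on $t/2\le|z|\le2t$; compare \cite[Section 2]{Nie2}. Theorem \ref{T3} therefore applies for large $k$, with a fixed $K$ and any $R\ge K^{C_0}$.
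\end{rmk}

\begin{rmk}
Theorem \ref{T3} fails if $C_0$ is replaced by a small positive number. In the proof of Theorem \ref{T2}, take $w=1$ and $m$ with $q(m)\ne0$, and keep the points $p_{j,a}$ and the polynomials $H_j$ fixed. For $t$ large, the solution $u(Rz)+2\log R$ satisfies the three bounds of Theorem \ref{T3} with $K$ a fixed power of $R$. Its mass in $B_1$ is close to $m\notin\Gamma(\mu)$.
\end{rmk}

\section{Appendix: estimates in highest weight modules}\label{S8}

Estimates of the following kind are well known, see Goodman-Wallach \cite{GW}. We include a proof which covers all affine types.

\begin{proof}[Proof of Lemma \ref{L21}]
(a) Let $(e_a)$ be an orthonormal basis of positive root vectors, and let $x$ have weight $\Lambda-\beta$, with $\beta$ of height $n$. By (K2) and (K3),
\[
2\sum_a\|e_ax\|^2=\big(2(\Lambda+\rho|\beta)-(\beta|\beta)\big)\|x\|^2.
\]
As $(\beta|\beta)\ge0$, we get $\sum\|e_ax\|^2\le Cn\|x\|^2$ and $(\beta|\beta)\le Cn$. The form is positive definite on the span of the $\alpha_k$ with $k\ne j$, and this span contains $\beta-(\beta_j/n_j)\delta$. Hence $n\le C\beta_j+C\sqrt n$, which gives $N\le C(1+D_j)$. Similarly $|\beta(h_j)|\le C\sqrt n$. The Cauchy-Schwarz inequality for $k>0$, and passage to adjoints for $k<0$, give
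\[
\|Y_kx\|\le C|Y_k|\,(n+|k|)^{1/2}\|x\|\qquad\text{whenever }Nx=nx,\ k\neq0.
\]
Summing over $k$ proves (a).

(b) Let $Nx=nx$. A product of $k$ generators sends $x$ into an eigenspace of $N$ with eigenvalue at most $n+k$. The image has norm at most
\[
C^k\sqrt{(n+1)\cdots(n+k)}\,\|x\|\le C^k2^{(n+k)/2}\sqrt{k!}\,\|x\|.
\]
If $a$ is the $L^1$ norm of the coefficients, their $k$-th iterated integral contributes at most $a^k/k!$. So the series of iterated integrals for $U$ and for $U^{-1}$ converge in every norm of $\cE$, with bounds depending only on $a$. Uniqueness, unitarity, and compatibility with tensor products and with $\iota_i$ follow by differentiation.

The numbers $\alpha(h_j)$ are bounded as $\alpha$ runs through the roots. So the irreducible $\mathfrak{sl}_2$-submodules of $\g'$ modulo its center have bounded dimension. By (K2), the generators therefore act boundedly in the adjoint representation. They change the height by at most one, so $\dot Y=-[X,Y]$ can be solved in $\tilde\g$ and in $D_j+\tilde\g$. Along a solution, $UYU^{-1}$ is constant. If $X^*=-X$ and $Y\in\tilde\g$, then $|Y|$ is constant as well.

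(c) By (a), $Y$ has relative bound zero with respect to $\sum t_jD_j$, and the latter operator has compact resolvent. The first assertions follow from the Kato-Rellich theorem. The generator of $e^{-sD}\otimes e^{-sD}$ agrees with $D$ on the submodule $L(\Lambda+\Lambda')$, on which $D$ is essentially self-adjoint. So the two semigroups agree on $\cH(\Lambda+\Lambda')$. The same argument applies to $\iota_i$, since $D\iota_i=\iota_i(D+t_i)$.
\end{proof}

\end{document}
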